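# A short proof of the shock approximation for the open ASEP on the coexistence line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmid and Yang recently proved two sharp estimates for the stationary open ASEP on the coexistence line. The law of the shock location is at total variation distance of exact order $1/N$ from uniform, and given this location the configuration away from it is exponentially close to a Bernoulli product measure. We give a short, self-contained proof. It rests on one identity: subtracting the Bernoulli part at a boundary site leaves a multiple of the stationary measure of another open ASEP, whose boundary parameter is multiplied by $q$. The proof also removes Liggett's condition from both upper bounds.

## 1. Introduction

In the open ASEP on $\{1,\dots,N\}$, particles jump to empty neighbouring sites, to the right at rate $1$ and to the left at rate $q\in[0,1)$. At site $1$ they enter at rate $\alpha>0$ and exit at rate $\gamma\ge0$. At site $N$ they exit at rate $\beta>0$ and enter at rate $\delta\ge0$. The chain is irreducible, and $\mu_N$ denotes its stationary law on $\{0,1\}^N$. We use the standard parametrization

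$$
\alpha=\frac{1-q}{(1-p)(1+a)},\qquad \gamma=pa\,\alpha,\qquad
\beta=\frac{1-q}{(1-p')(1+b)},\qquad \delta=p'b\,\beta, \tag{1}
$$

with $a,b\ge0$ and $p,p'\in[0,1)$. It covers all rates: $a$ and $-p$ are the roots of $\alpha x^2-(1-q-\alpha+\gamma)x-\gamma$, and similarly on the right. *Liggett's condition*, $\gamma=q(1-\alpha)$ and $\delta=q(1-\beta)$ with $\alpha,\beta\le1$, is the case $p=p'=q$. The *coexistence line* is $a=b>1$.

For $\tau\in\{0,1\}^N$ put $s_t=\sum_{i=1}^t(2\tau_i-1)$. The *shock location* $M$ is the first minimizer of $s_t$ over $0\le t\le N$. Let $\pi_-$ and $\pi_+$ be the Bernoulli laws with means $\rho_-=1/(1+b)$ and $\rho_+=b/(1+b)$.

**Theorem.** *Let $a=b>1$. There are constants $c,C>0$, depending only on $q,b,p,p'$, with the following properties.*

*(i) Let $N\ge m\ge1$ and $0\le k\le N$. Let $I$ be the set of sites $i$ with $|i-k|\ge m$. Let $\Pi$ be the product law on $\{0,1\}^I$ with marginals $\pi_-$ to the left of $k$ and $\pi_+$ to the right. Then*
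$$d_{\rm TV}\big(\mu_N(\tau_I\in\cdot\mid M=k),\,\Pi\big)\le Ce^{-cm}.$$

*(ii) For all $N\ge1$,*
$$d_{\rm TV}\big(\mu_N(M\in\cdot),\,\mathrm{Unif}\{0,\dots,N\}\big)\le C/N.$$
*In particular, $M/N$ converges in law to the uniform distribution on $[0,1]$.*

*(iii) If $p=p'$, the distance in (ii) is at least $c/N$ for all $N\ge2$.*

**Previous results.** Wang, Wesołowski and Yang [WWY] proved that the macroscopic density profile has a uniformly located shock. For the TASEP, Bryc, Najnudel and Wang [BNW] located the shock at $M$ and proved that $M/N$ is asymptotically uniform. The best previous result is Theorem 1.1 of Schmid and Yang [SY2], which is exactly the case $p=p'=q$ of the theorem above.

Theirs is the only proof I know of. It starts from Bryc's two-layer representation [B] and the birth–death interpretation of its polynomial weights from [SY1]. It then develops a renewal theory for simultaneous regenerations of two conditioned walks, and proves moment and stability estimates for the polynomial weights. Finally it transfers the results from the minimum of an auxiliary path to $M$.

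**What is new.** The proof below uses none of these tools and no result from those papers. Its only outside inputs are basic facts on finite Markov chains, the basic coupling, and gambler's ruin. We show that $\mu_N$ is, up to normalization, an exact sum of terms of the form
$$\text{low-density Bernoulli}\ \otimes\ \text{signed block}\ \otimes\ \text{high-density Bernoulli}.$$
A long block is, apart from its two end sites, a multiple of the stationary measure with parameters $(qb,qb)$. That system carries a larger current, which makes long blocks exponentially small. The theorem then follows by summing geometric series.

Parts (i) and (ii) without Liggett's condition, and (iii) for $p=p'\neq q$, also appear to be new. No lower bound is claimed for $p\ne p'$.

**Borrowed ideas.** Lemmas 1 and 3 are classical [L, DEHP] (see also [BS]) and are reproved for completeness. On the special curves $abq^n=1$, the measure $\mu_N$ is known to have a finite matrix representation and to be a mixture of Bernoulli shock measures [MS, JM, S]. This was used for approximation in [NS]. Lemma 2 is a one-step form of that algebraic structure, valid for all parameters. The reflection argument for (iii), and the idea of replacing $M$ by the minimizer in a window, are taken from [SY2].

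## 2. Weights and the peeling identity

We regard $q,p,p'$ as fixed and let $a,b$ vary. For a real function $f$ on finite binary words, let $f_N$ be its restriction to words of length $N$, viewed as a signed measure. Write $Z_N$ for the total mass of $f_N$ and $\|f_N\|$ for its $\ell^1$ norm. Juxtaposition and powers of measures denote tensor products. A one-site measure is written as the pair (mass at $0$, mass at $1$), and $\mu_0$ is the unit mass on the empty word.

The matrix ansatz relations are, for words $u$ and $v$,

$$f(u10v)-q\,f(u01v)=(1-q)\,[f(u0v)+f(u1v)], \tag{B}$$
$$f(0v)-pa\,f(1v)=(1-p)(1+a)\,f(v), \tag{L}$$
$$f(u1)-p'b\,f(u0)=(1-p')(1+b)\,f(u). \tag{R}$$

The *level* of a relation is the length of the words on its left side. Call $f$ an **$(a,b)$-weight** if the relations hold at all sufficiently high levels. A weight may be negative or zero.

Put $\lambda(x)=2+x+1/x$, which is strictly increasing on $[1,\infty)$. Define the normalized stationary current $J_N=J_N(a,b)$ by

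$$
(1-q)J_N=\alpha-(\alpha+\gamma)\,\mu_N(\tau_1=1)=(\beta+\delta)\,\mu_N(\tau_N=1)-\delta. \tag{2}
$$

The two expressions agree because the mean number of particles is constant in stationarity.

**Lemma 1.**

*(a) If the relations hold at level $N\geq 1$, then $f_N=Z_N\mu_N$ and $J_NZ_N=Z_{N-1}$.*

*(b) $J_N(b,b)\le1/\lambda(b)$ for $b\ge1$, and $J_N(b,b)\ge1/4$ for $0\le b\le1$.*

*Proof.* (a) By (1), the boundary relations say
$$\alpha f(0v)-\gamma f(1v)=(1-q)f(v),\qquad \beta f(u1)-\delta f(u0)=(1-q)f(u).$$
Fix $\tau\in\{0,1\}^N$. Let $\varphi_i=(1-q)(2\tau_i-1)f(\tau^{(i)})$, where $\tau^{(i)}$ is $\tau$ with its $i$th letter deleted. By the relations, the net flow of $f_N$ into $\tau$ is $\varphi_1$ through the left boundary, $\varphi_{i+1}-\varphi_i$ through the bond $(i,i+1)$, and $-\varphi_N$ through the right boundary. These sum to zero. So $f_N$ is stationary, and by irreducibility it is a multiple of $\mu_N$. Summing the left boundary relation over $v$ gives $J_NZ_N=Z_{N-1}$.

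(b) By the basic coupling, raising entry rates and lowering exit rates cannot decrease any $\mu_N(\tau_i=1)$. Increasing $b$ lowers $\beta$ and does not lower $\delta$, so the first expression in (2) shows that $J_N$ is nonincreasing in $b$. The second shows in the same way that $J_N$ is nonincreasing in $a$.

If $ab=1$, the product measures $f_N=(1+a,\,1+1/a)^N$ satisfy all the relations. Hence $J_N(a,1/a)=1/\lambda(a)$ by (a). Now compare $(b,b)$ with $(b,1/b)$ when $b\ge1$, and with $(1,1)$ when $b\le1$. ∎

The next lemma is the key step. Put
$$P=(1+a,\,1+1/a),\qquad P'=(pa,\,1),\qquad Q=(1+1/b,\,1+b),\qquad Q'=(1,\,p'b).$$

**Lemma 2 (peeling).** *Let $f$ be an $(a,b)$-weight.*

*If $a>0$, there is a $(qa,b)$-weight $g$ with $f_N-Pf_{N-1}=P'g_{N-1}$ for all large $N$.*

*If $b>0$, there is an $(a,qb)$-weight $h$ with $f_N-f_{N-1}Q=h_{N-1}Q'$ for all large $N$.*

*Proof.* Define $g$ by the first of the two equations

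$$
f(1v)=(1+1/a)f(v)+g(v),\qquad f(0v)=(1+a)f(v)+pa\,g(v). \tag{3}
$$

The second equation is then equivalent to (L). Together they say that $f_N-Pf_{N-1}=P'g_{N-1}$.

The function $g$ inherits (B) and (R) from $f$ by linearity. For its left boundary relation, apply (3) first at the words $0v$ and $1v$, and then at $v$:

$$
\begin{aligned}
&f(10v)-qf(01v)-(1-q)[f(0v)+f(1v)]\\
&\qquad=g(0v)-pqa\,g(1v)-(1+qa)\,[f(1v)-f(0v)/a]\\
&\qquad=g(0v)-pqa\,g(1v)-(1-p)(1+qa)\,g(v).
\end{aligned} \tag{4}
$$

For long $v$ the left side vanishes by (B). So $g$ satisfies (L) with $qa$ in place of $a$.

For the second statement, let $v^*$ be the word $v$ reversed, with $0$ and $1$ exchanged. The map $v\mapsto v^*$ preserves (B). It exchanges (L) with (R), and $(a,p)$ with $(b,p')$. So the second statement is the mirror image of the first. ∎

Read backwards, the same computation constructs weights.

**Lemma 3.** *For all $a,b\ge0$ there is an $(a,b)$-weight with $f_N=Z_N\mu_N$ and $Z_N>0$ for every $N\ge0$.*

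*Proof.* Suppose first that $q,a>0$ and that $pp'abq^n\ne1$ for all $n\ge0$. Define functions $f^{(0)},f^{(1)},\dots$ simultaneously, by induction on word length. Set $f^{(n)}(\emptyset)=1$ and impose (3) with $(a,f,g)$ replaced by $(q^na,\,f^{(n)},\,w_nf^{(n+1)})$. Choose the number $w_n$ so that $f^{(n)}$ satisfies (R) for $u=\emptyset$. This is possible because $w_n$ enters that linear equation with coefficient $1-pp'abq^n\neq0$.

By (3), each $f^{(n)}$ satisfies (L) with parameter $q^na$. By (4), each $f^{(n)}$ therefore satisfies (B) for $u=\emptyset$. Then (3) and induction on the length of $u$, for all $n$ at once, give (B) and (R) for every $u$.

Thus $f^{(0)}$ satisfies the relations at every level. Since $Z_0=1$ and $J_NZ_N=Z_{N-1}$, no $Z_N$ vanishes. Dividing by $Z_N$ gives Liggett's recursion:

$$
\text{the level-}N\text{ relations hold with }(\mu_N,\ J_N\mu_{N-1})\text{ in place of }(f_N,\ f_{N-1}). \tag{5}
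$$

The stationary law depends continuously on the rates, so (5) extends to all parameters.

Suppose $J_N\le0$, and follow one particle across the empty lattice. By (5),
$$\mu_N(0\cdots0)\le pa\,\mu_N(10\cdots0)\le pa\,q^{N-1}\mu_N(0\cdots01)\le pp'ab\,q^{N-1}\mu_N(0\cdots0).$$
This is impossible for large $N$. Hence $J_N>0$ for all $N$ greater than some $N_0$. Set $Z_N=1$ for $N\le N_0$ and $Z_N=Z_{N-1}/J_N$ for $N>N_0$. By (5), $f_N=Z_N\mu_N$ is an $(a,b)$-weight. ∎

## 3. The shock expansion

From now on, $c$ and $C$ are positive constants that depend only on $q,b,p,p'$ and may change from line to line.

**Proposition 4.** *Let $a=b>1$. There are positive multiples $F_N$ of $\mu_N$, signed measures $\kappa_\ell$ on $\{0,1\}^\ell$ for $\ell\ge0$, and $\theta\in(0,1)$, such that for all $N\ge0$,*

$$
F_N=\sum_{0\le i\le j\le N}\pi_-^{\,i}\,\kappa_{j-i}\,\pi_+^{\,N-j},\qquad \|\kappa_\ell\|\le C\theta^\ell, \tag{6}
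$$

*and*

$$
F_N\ge c\,\pi_-^{\,k}\,\pi_+^{\,N-k}\qquad\text{for all }0\le k\le N. \tag{7}
$$

*Proof.* Write $\lambda=\lambda(b)$. Since $a=b$, we have $P=\lambda\pi_-$ and $Q=\lambda\pi_+$.

*The expansion.* For any $(b,b)$-weight $f$, put
$$D_N=f_N-Pf_{N-1},\qquad K_N=D_N-D_{N-1}Q,$$
with $K_0=D_0=f_0$. Telescoping twice gives

$$
f_N=\sum_{i=0}^NP^iD_{N-i}=\sum_{0\le i\le j\le N}P^iK_{j-i}\,Q^{N-j}. \tag{8}
$$

Apply Lemma 2 to $f$ on the left, and then to the resulting weight on the right. We get a $(qb,b)$-weight $g$ and a $(qb,qb)$-weight $h$ such that, for large $N$,

$$
D_N=P'g_{N-1},\qquad K_N=P'h_{N-2}\,Q'. \tag{9}
$$

*The decay.* We claim that for every $b\ge0$, every $(b,b)$-weight satisfies
$$\limsup_{N\to\infty}\|f_N\|^{1/N}\le\lambda(\max(b,1)).$$
We use induction on the least $n\ge0$ with $q^nb\le1$. If $b\le1$, Lemma 1 gives $\|f_N\|=|Z_N|\le4|Z_{N-1}|$ for large $N$, and $\lambda(1)=4$. If $b>1$, then (9) and the induction hypothesis for $h$ give

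$$
\limsup_{N\to\infty}\|K_N\|^{1/N}\le\lambda(\max(qb,1))<\lambda(b). \tag{10}
$$

Then (8) gives $\|f_N\|=O(N\lambda(b)^N)$. This proves the claim, and with it (10) for every $b>1$.

Now take $f$ from Lemma 3, and set $F_N=\lambda^{-N}f_N$ and $\kappa_\ell=\lambda^{-\ell}K_\ell$. Then (8) and (10) give (6).

*The lower bound.* Let $N$ be large. By (9) and Lemma 1(a) applied to $g$, the measure $D_N$ has constant sign. Its total mass is $Z_N(1-\lambda J_N)$, which is nonnegative by Lemma 1(b). So $D_N\ge0$. The same argument applies on the right. Hence there is $N_1$ such that
$$F_N\ge\pi_-F_{N-1}\quad\text{and}\quad F_N\ge F_{N-1}\pi_+\qquad\text{for } N>N_1.$$
Each $F_N$ has full support, so (7) holds for $N\le N_1$ with some $c>0$. It follows for all $N$ by induction, with the same $c$, using the first inequality when $k\ge1$ and the second when $k=0$. ∎

## 4. Proof of the theorem

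Fix $N$ and write
$$\nu_{ij}=\pi_-^{\,i}\,\kappa_{j-i}\,\pi_+^{\,N-j},\qquad x_k=F_N(M=k),\qquad X=\sum_{k=0}^Nx_k.$$
Then $\mu_N(M=k)=x_k/X$. After increasing $\theta<1$ if necessary, we may assume that $\theta\ge2\sqrt b/(1+b)$.

**Step 1: the minimum is near the block.** If $k<i$, the event $M=k$ forces $s_i-s_k\ge0$. By Markov's inequality applied to $b^{(s_i-s_k)/2}$, this has $\pi_-^{\,i}$-probability at most
$$\big(\rho_-b^{1/2}+\rho_+b^{-1/2}\big)^{i-k}\le\theta^{\,i-k}.$$
If $k>j$, the event forces $s_k-s_j\le0$, which under the $\pi_+$ factors likewise has probability at most $\theta^{\,k-j}$. Together with (6), this gives for all $k$

$$
|\nu_{ij}|(M=k)\le C\,\theta^{\,d(i,j,k)},\qquad\text{where } d(i,j,k)=\max(j,k)-\min(i,k). \tag{11}
$$

For fixed $k$, at most $(2n+1)^2$ pairs $(i,j)$ have $d(i,j,k)=n$. Summing (11) gives $x_k\le C$.

Under $\pi_-^{\,k}\pi_+^{\,N-k}$, the paths $t\mapsto s_{k+t}-s_k$ and $t\mapsto s_{k-t}-s_k$ are independent simple random walks that step up with probability $\rho_+$. By gambler's ruin, the first stays nonnegative with probability at least $1-1/b$. The second stays positive after time $0$ with probability at least $\rho_+(1-1/b)$. If both happen, then $M=k$. So (7) gives $x_k\ge c$, and we have shown

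$$
c\le x_k\le C,\qquad c(N+1)\le X\le C(N+1). \tag{12}
$$

**Step 2: localization.** Fix $k$ and an integer $r\ge0$. Let $A$ be the event that $k$ is the first minimizer of $s$ on $[k-r,k+r]\cap[0,N]$. Then $\{M=k\}\subseteq A$, and $|M-k|>r$ on $A\setminus\{M=k\}$.

Call $(i,j)$ *near* if both $i$ and $j$ are within $r/2$ of $k$. Let $G$ be the sum of $\nu_{ij}$ over the near pairs. A pair that is not near has $d(i,j,k)>r/2$. A near pair has $d(i,j,k')\ge|k'-k|-r/2$ for every $k'$. So (11) gives

$$
\begin{aligned}
\big\|\mathbf 1_{\{M=k\}}F_N-\mathbf 1_AG\big\|
&\le\sum_{\text{not near}}|\nu_{ij}|(M=k)+\sum_{\text{near}}|\nu_{ij}|(|M-k|>r)\\
&\le C\sum_{n>r/2}(2n+1)^2\theta^n+C(r+1)^2\sum_{n>r}\theta^{\,n-r/2}\\
&\le Ce^{-cr}.
\end{aligned} \tag{13}
$$

In particular, $|x_k-G(A)|\le Ce^{-cr}$.

The event $A$ depends only on the sites in the window $(k-r,k+r]$. The block $(i,j]$ of every near pair also lies in this window. Therefore

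$$
\mathbf 1_AG=\pi_-^{\,\max(k-r,0)}\;H\;\pi_+^{\,\max(N-k-r,0)} \tag{14}
$$

for a signed measure $H$ on the sites of the window, with total mass $G(A)$. If $r\le\min(k,N-k)$, the window is not cut by the boundary. In that case $H$ depends only on $r$, and so does $G(A)$.

**Step 3: proof of (i).** Take $r=m-1$. The set $I$ is disjoint from the window, so by (14) the marginal of $\mathbf 1_AG$ on $I$ is $G(A)\,\Pi$. Taking marginals in (13) gives
$$x_k\,\big\|\mu_N(\tau_I\in\cdot\mid M=k)-\Pi\big\|\le Ce^{-cr}+|x_k-G(A)|\le 2Ce^{-cr}.$$
Since $x_k\ge c$, this proves (i).

**Step 4: proof of (ii).** Let $k_0=\lfloor N/2\rfloor$. Given $k$, apply Step 2 at both $k$ and $k_0$, with the same radius $r=\min(k,N-k)$. Neither window is cut by the boundary, so $G(A)$ is the same number in both cases. Hence
$$|x_k-x_{k_0}|\le Ce^{-c\min(k,N-k)}.$$
Summing gives $\sum_k|x_k-x_{k_0}|\le C$, and therefore $|X-(N+1)x_{k_0}|\le C$. It follows that
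$$\sum_{k=0}^N\Big|\frac{x_k}{X}-\frac1{N+1}\Big|\le\frac{2C}{X}.$$
By (12), this proves (ii).

**Step 5: proof of (iii).** If $p=p'$, then $\alpha=\beta$ and $\gamma=\delta$. The reflection $\tau\mapsto\tau^*$ from Lemma 2 then preserves the dynamics, and hence $F_N$. Since $s_t(\tau^*)=s_{N-t}(\tau)-s_N(\tau)$, we get
$$x_N=F_N(s_t>0\text{ for all }t\ge1),\qquad\text{whereas}\qquad x_0=F_N(s_t\ge0\text{ for all }t).$$
For $N\ge2$, inequality (7) with $k=0$ and gambler's ruin give
$$x_0-x_N\ge F_N(s_2=0,\ s_t\ge0\text{ for all }t)\ge c\,\rho_+\rho_-(1-1/b).$$
The uniform law gives equal mass to $0$ and $N$. So the distance in (ii) is at least $(x_0-x_N)/(2X)$, which is at least $c/N$ by (12). ∎
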